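\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\cB}{\mathcal{B}^\tau}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bo}{\mathbf{0}}

\begin{document}
\title[A short proof of the spectral projection decomposition]
{A short proof of the $L^p$ spectral projection decomposition on non-degenerate nilpotent Lie groups of step two}
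\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Kang, Chang and Wang that, on a non-degenerate nilpotent Lie group $\N$ of step two, the spectral projections $\PP_m$ are mutually orthogonal Calder\'on-Zygmund operators and $\sum_m R^m\PP_m\phi\to\phi$ in $L^p(\N)$ as $R\to1^-$, for $1<p<\infty$. After a linear change of variables, each Abel sum is a multiple of convolution with the kernel of $\PP_0$, on the group obtained by multiplying the bracket by $(1-R)/(1+R)$. The Calder\'on-Zygmund estimates are uniform on this family of groups. The kernels are treated by the Euclidean Fourier transform, which shows that they are $C^\infty$ away from the origin.
\end{abstract}
\maketitle

\section{Introduction}
On the Heisenberg group $\mathcal H_n$, which is $\mathbb C^n\times\R$ with the product
\[
(z,t)\cdot(w,s)=(z+w,\,t+s+2\operatorname{Im}z\cdot\overline w),
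\]
the sub-Laplacian and the central derivative commute, and their joint spectrum is a fan of rays. Strichartz \cite{S} proved that the projections belonging to the rays are singular integrals, and that a function in $L^p$, $1<p<\infty$, is the Abel sum of its projections. Chang-Tie \cite{CT} studied the same operators by Laguerre calculus. This calculus was carried over to groups of step two by Chang-Markina-Wang \cite{CMW}, and Kang-Chang-Wang \cite{KCW} used it to extend Strichartz's theorem. We give a simpler proof of their extension, and begin by recalling its setting.

Let $\N$ be $\R^{2n}\times\R^r$ with the product
\begin{equation}\label{law}
(\bx,\bt)\cdot(\by,\bs)=(\bx+\by,\,\bt+\bs+2B(\bx,\by)),
\end{equation}
where $B$ is bilinear and skew-symmetric. Define the matrix $B^\tau$ by $\tau\cdot B(\bx,\by)=\langle\bx,B^\tau\by\rangle$. We assume throughout that $\N$ is \emph{non-degenerate}: $B^\tau$ is invertible for all $\tau\in\R^r\setminus\{\bo\}$. Put
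\[
\cB=[(B^\tau)^tB^\tau]^{\frac12},\qquad \delta_\lambda(\by,\bt)=(\lambda\by,\lambda^2\bt),\qquad
\|(\by,\bt)\|=(|\by|^4+|\bt|^2)^{\frac14},
\]
and $Q=2n+2r$. For $\tau\ne\bo$, split $\R^{2n}$ into $n$ orthogonal $B^\tau$-invariant planes. On the $j$-th plane $\cB$ is a scalar $\mu_j=\mu_j(\tau)>0$. Let $\by^\tau_j$ be the component of $\by$ in that plane, and let $L_k$ be the $k$-th Laguerre polynomial. For $m=0,1,\dots$, set
\begin{equation}\label{Qm}
Q_m(\by,\tau)=\sum_{k_1+\dots+k_n=m}\ \prod_{j=1}^n\frac{2\mu_j}{\pi}L_{k_j}\big(2\mu_j|\by_j^\tau|^2\big)e^{-\mu_j|\by_j^\tau|^2}.
\end{equation}
Write $\widetilde\phi(\by,\tau)=\int e^{-i\tau\cdot\bt}\phi(\by,\bt)\,d\bt$ for $\phi\in\mathcal S(\N)$. The convolution $\phi*\sK(\bg)$ with a tempered distribution $\sK$ is the value of $\sK$ on $\bh\mapsto\phi(\bg\cdot\bh^{-1})$. The \emph{spectral projection operator} is $\PP_m\phi=\phi*\sP_m$, where
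\begin{equation}\label{Pdist}
\langle\sP_m,\phi\rangle=\frac1{(2\pi)^r}\int_{\R^{2n+r}}Q_m(\by,\tau)\widetilde\phi(\by,-\tau)\,d\by\,d\tau,
\end{equation}
and its kernel is
\begin{equation}\label{Pker}
P_m(\by,\bt)=\frac1{(2\pi)^r}\int_{\R^r}e^{i\bt\cdot\tau}Q_m(\by,\tau)\,d\tau,\qquad\by\ne\bo.
\end{equation}
Let $\omega$ be the measure on $\Sigma=\{\|\bg\|=1\}$ for which $d\bg=\lambda^{Q-1}d\lambda\,d\omega$ in polar coordinates \cite[Proposition 1.15]{FS}.

The following statements contain Theorems 1.1--1.3 and Corollary 1.1 of \cite{KCW}. The kernel is shown there to be Lipschitzian; our argument gives smoothness at no extra cost.

\begin{thm}\label{t:kernel}
$P_m$ extends to a $C^\infty$ function on $\N\setminus\{\bo\}$, homogeneous of degree $-Q$, with $\int_\Sigma P_m\,d\omega=0$. There is a constant $c_m$ such that
\[
\sP_m=p.v.P_m+c_m\delta_{\bo},\qquad\text{where}\quad
\langle p.v.P_m,\phi\rangle=\lim_{\varepsilon\to0^+}\int_{\|\bg\|>\varepsilon}P_m\phi\,d\bg
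\]
and $\delta_{\bo}$ is the Dirac mass at the origin.
\end{thm}

\begin{thm}\label{t:proj}
$\PP_m$ is a Calder\'on-Zygmund operator, and it is bounded on $L^p(\N)$ for $1<p<\infty$. On $L^2(\N)$ it is self-adjoint, and $\PP_m\PP_l=\delta_m^l\PP_m$.
\end{thm}

\begin{thm}\label{t:abel}
Let $1<p<\infty$. For $0\le R<1$, the series $\Ab_R=\sum_{m=0}^\infty R^m\PP_m$ converges absolutely in the operator norm of $L^p(\N)$. For every $\phi\in L^p(\N)$,
\[
\lim_{R\to1^-}\sum_{m=0}^\infty R^m\PP_m\phi=\phi\qquad\text{in }L^p(\N).
\]
\end{thm}

\begin{cor}\label{c:L2}
For every $\phi\in L^2(\N)$, the series $\sum_{m=0}^\infty\PP_m\phi$ converges to $\phi$ in $L^2(\N)$.
\end{cor}

The difficulty is to bound $\Ab_R$ on $L^p$ uniformly in $R$. Strichartz used singular integrals along curves. Narayanan-Sanjay-Yasser \cite[Section 3]{NSY} followed his method on H-type groups, for $2\le p<\infty$. They make the kernel odd by central Riesz transforms, apply Christ's theorem on Hilbert transforms along curves \cite{C}, and estimate the resulting Bessel integrals. The argument in \cite{KCW} also uses singular integrals along curves, together with a second kind of principal value. It is preceded by an analytic continuation of the kernel and an application of the $T1$ theorem, and it takes the Laguerre product rule and the convergence for Schwartz functions from \cite{CMW}.

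We use none of these tools. For $0<a\le1$, let $\N_a$ be the group \eqref{law} with $aB$ in place of $B$. Denote its product by $\cdot_a$ and its convolution by $\star_a$, and let $D_a(\by,\bt)=(\sqrt a\,\by,\bt)$. The proof rests on the identity
\begin{equation}\label{key}
(\Ab_R\phi)\circ D_a=(1+R)^{-n}\,(\phi\circ D_a)\star_a\sP_0,\qquad a=\frac{1-R}{1+R}.
\end{equation}
The distribution on the right is independent of $R$. The group varies, but it tends to an abelian group as $R\to1^-$, and the Calder\'on-Zygmund constants stay bounded. Apart from elementary Fourier analysis, we quote only the generating function of the $L_k$ and the classical theorem that a Calder\'on-Zygmund operator is bounded on $L^p$.

Several ingredients are known. The generating function, and the reduction of Theorem \ref{t:abel} to a uniform bound, are used in \cite{S,NSY,KCW}, where a dilation in $\by$ serves to estimate an integral of the Abel kernel. Smooth symbols of Gaussian type for Szeg\H o projections are familiar in the Heisenberg calculus \cite{BG,T}. Van Erp \cite{E}, following Epstein and Melrose, constructs such projections in any codimension and notes the extension to higher levels. Euclidean Fourier transforms of Laguerre kernels on groups of step two appear in Martini-M\"uller \cite{MM}. The product rule \eqref{product} for Gaussians is a case of Howe's oscillator semigroup \cite{H}, and $\N_a$ is the usual contraction of $\N$ to a vector group. Our contribution is the use of this contraction through \eqref{key}, which we have not found in the literature.

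The plan is the following. Section \ref{s:pre} contains two lemmas on convolution operators. Section \ref{s:ker} estimates the kernels and proves Theorem \ref{t:kernel}. The other three statements are proved in Section \ref{s:dec}.

\section{Preliminary}\label{s:pre}
Constants may depend on $n$, $r$ and $B$. The operator norm on $L^p$ is written $\|\cdot\|_{p\to p}$.

\subsection{Convolution operators on $L^2(\N)$}
Let $F$ be a continuous function on $\R^{2n}\times(\R^r\setminus\{\bo\})$ with
\[
\|F\|_*:=\sup_{\tau\ne\bo}\int_{\R^{2n}}|F(\by,\tau)|\,d\by<\infty.
\]
Formula \eqref{Pdist} with $F$ in place of $Q_m$ defines a tempered distribution $\sK_F$. Its Euclidean Fourier transform on $\R^{2n+r}$ is the bounded function $\int e^{-i\xi\cdot\by}F(\by,\tau)\,d\by$. Put $T_F\phi=\phi*\sK_F$, so that $\PP_m=T_{Q_m}$. The twisted convolution of two such functions is
\[
(G*_\tau F)(\by,\tau)=\int_{\R^{2n}}e^{-2i\langle\by,B^\tau\bx\rangle}G(\by-\bx,\tau)F(\bx,\tau)\,d\bx.
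\]
We also use the operators
\[
U_\bx^\tau f(\by)=e^{-2i\langle\by,B^\tau\bx\rangle}f(\by-\bx).
\]
They are unitary on $L^2(\R^{2n})$ and strongly continuous in $\bx$, and $U^\tau_{\bo}=I$.

\begin{lem}\label{l:L2}
We have $\|T_F\|_{2\to2}\le\|F\|_*$ and
\begin{equation}\label{fibre}
\widetilde{T_F\phi}(\cdot,\tau)=\int_{\R^{2n}}F(\bx,\tau)\,U_\bx^\tau\big[\widetilde\phi(\cdot,\tau)\big]\,d\bx.
\end{equation}
Moreover $T_FT_G=T_{G*_\tau F}$, and $T_F$ is self-adjoint if $F$ is real and even in $\by$.
\end{lem}
\begin{proof}
Since $(\by,\bt)\cdot(\bx,\bs)^{-1}=(\by-\bx,\bt-\bs-2B(\by,\bx))$, for $\phi\in\mathcal S(\N)$ we have
\[
T_F\phi(\by,\bt)=\frac1{(2\pi)^r}\int_{\R^{2n+r}}e^{i\bt\cdot\tau}F(\bx,\tau)e^{-2i\langle\by,B^\tau\bx\rangle}\widetilde\phi(\by-\bx,\tau)\,d\bx\,d\tau.
\]
This is \eqref{fibre}. Minkowski's inequality and Plancherel's theorem in $\bt$ give the norm bound, and extend \eqref{fibre} to $L^2$. The other assertions follow from
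$U^\tau_\bx U^\tau_{\by-\bx}=e^{-2i\langle\by,B^\tau\bx\rangle}U^\tau_\by$ and $(U^\tau_\bx)^*=U^\tau_{-\bx}$.
\end{proof}

\subsection{Calder\'on-Zygmund operators on the groups $\N_a$}
Let $\rho$ be a continuous symmetric quasi-distance on $\R^{2n+r}$ which defines the usual topology. Suppose that $\rho(\bg,\bh)\le\kappa(\rho(\bg,\bg')+\rho(\bg',\bh))$, and that every ball of radius $\lambda$ has Lebesgue measure $V\lambda^Q$. An operator $T$ is a \emph{Calder\'on-Zygmund operator with constant $M$} if $\|T\|_{2\to2}\le M$ and there is a kernel $k$ such that:
\begin{itemize}
\item[(i)] $Tf(\bg)=\int k(\bg,\bh)f(\bh)\,d\bh$ for compactly supported $f\in L^2$ and almost every $\bg\notin\operatorname{supp}f$;
\item[(ii)] $|k(\bg,\bh)|\le M\rho(\bg,\bh)^{-Q}$;
\item[(iii)] if $\bg\ne\bh$ and $2\kappa\rho(\bg,\bg')\le\rho(\bg,\bh)$, then
\[
|k(\bg',\bh)-k(\bg,\bh)|+|k(\bh,\bg')-k(\bh,\bg)|\le M\frac{\rho(\bg,\bg')}{\rho(\bg,\bh)^{Q+1}}.
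\]
\end{itemize}
The Calder\'on-Zygmund theorem (\cite[Chapter III, \S2]{CW}, \cite[Chapter I, \S5]{Stein}) states that such an operator satisfies
\begin{equation}\label{CZ}
\|Tf\|_p\le C(p,\kappa,Q,V)\,M\,\|f\|_p,\qquad f\in L^2\cap L^p,\quad1<p<\infty.
\end{equation}
The constant has no other dependence on $\rho$: the quasi-distance enters the proof through the covering lemmas and the integration of (iii), which use only $\kappa$ and the volumes of balls.

For $K\in C^1(\R^{2n+r}\setminus\{\bo\})$, put
\[
[K]=\sup_{\bg\ne\bo}\Big(\|\bg\|^Q|K(\bg)|+\|\bg\|^{Q+1}|\nabla_\by K(\bg)|+\|\bg\|^{Q+2}|\nabla_\bt K(\bg)|\Big).
\]

\begin{lem}\label{l:CZ}
Let $0<a\le1$, and let $\sK$ be a tempered distribution which agrees away from $\bo$ with a $C^1$ function $K$. Suppose that $[K]<\infty$ and that $T\phi=\phi\star_a\sK$ is bounded on $L^2$. Then $T$ is a Calder\'on-Zygmund operator for $\rho_a(\bg,\bh)=\|\bh^{-1}\cdot_a\bg\|$, and
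\[
\|T\|_{p\to p}\le C_p\big(\|T\|_{2\to2}+[K]\big),\qquad1<p<\infty,
\]
with $C_p$ independent of $a$ and $\sK$.
\end{lem}
\begin{proof}
In every $\N_a$ we have $\bg^{-1}=-\bg$, and translations preserve Lebesgue measure. Hence $\rho_a$ is symmetric and $V$ is independent of $a$. Choose $C_B$ with $|B(\bx,\by)|\le C_B|\bx||\by|$. From $a\le1$ and $\|(\by,\bt)\|\le|\by|+|\bt|^{1/2}\le2\|(\by,\bt)\|$ we get
\[
\|\bg\cdot_a\bh\|\le\kappa(\|\bg\|+\|\bh\|),\qquad\kappa=2+C_B^{1/2}.
\]
Take $k(\bg,\bh)=K(\bh^{-1}\cdot_a\bg)$. Condition (i) holds for $f\in C_c^\infty$ by definition, and in general by mollification. Condition (ii) is clear.

Let $\bu=(\by,\bt)\ne\bo$ and $\bv=(\bx,\bs)$ satisfy $2\kappa\|\bv\|\le\|\bu\|$. For $0\le\theta\le1$, the points $\bu\cdot_a(\theta\bx,\theta\bs)$ and $(\theta\bx,\theta\bs)\cdot_a\bu$ run along the straight segments
\[
\bu+\theta\big(\bx,\ \bs\pm2aB(\by,\bx)\big).
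\]
Their norms are at least $\|\bu\|/\kappa-\|\bv\|\ge\|\bu\|/(2\kappa)$. Integrating $\nabla K$ along the two segments gives
\begin{align*}
|K(\bu\cdot_a\bv)-K(\bu)|+|K(\bv\cdot_a\bu)-K(\bu)|
&\le C[K]\left(\frac{|\bx|}{\|\bu\|^{Q+1}}+\frac{|\bs|+|\bx||\by|}{\|\bu\|^{Q+2}}\right)\\
&\le C'[K]\frac{\|\bv\|}{\|\bu\|^{Q+1}},
\end{align*}
with $C'$ independent of $a$. This gives (iii), and \eqref{CZ} applies.
\end{proof}

\section{The kernel $P_m$ and the distribution $\sP_m$}\label{s:ker}
\subsection{The generating function}
For $\operatorname{Re}a>0$ and $\tau\ne\bo$, define
\[
G_a(\by,\tau)=\frac{(\det\cB)^{\frac12}}{(\pi a)^n}e^{-\langle\cB\by,\by\rangle/a},\qquad
q(\xi,\tau)=\frac14\langle(\cB)^{-1}\xi,\xi\rangle.
\]
The Gaussian integral gives
\begin{equation}\label{gauss}
\int_{\R^{2n}}e^{-i\xi\cdot\by}G_a(\by,\tau)\,d\by=e^{-aq(\xi,\tau)},\qquad
\|G_a\|_*=\Big(\frac{|a|}{\operatorname{Re}a}\Big)^n.
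\end{equation}
For $|z|<1$ we have $\sum_kL_k(s)z^k=(1-z)^{-1}e^{-sz/(1-z)}$ \cite[(5.1.9)]{Sz}. Multiply $n$ copies of this identity, and use $\prod_j\mu_j=(\det\cB)^{1/2}$ and $\sum_j\mu_j|\by^\tau_j|^2=\langle\cB\by,\by\rangle$. By \eqref{Qm}, the result is
\begin{equation}\label{gen}
\sum_{m=0}^\infty z^mQ_m=(1+a)^nG_a,\qquad a=a(z):=\frac{1-z}{1+z}.
\end{equation}
Thus, for every $0<\eta<1$,
\begin{equation}\label{cauchy}
Q_m=\frac1{2\pi i}\oint_{|z|=\eta}(1+a(z))^n\,G_{a(z)}\,\frac{dz}{z^{m+1}}.
\end{equation}
In particular $Q_m$ is continuous for $\tau\ne\bo$ and is independent of the choice of planes. On the circle $|z|=\eta$, the number $a(z)$ stays in a compact subset of $\{\operatorname{Re}a>0\}$. So Lemma \ref{l:L2} and \eqref{gauss} give
\begin{equation}\label{L2bound}
\|\PP_m\|_{2\to2}\le\|Q_m\|_*\le C_\eta\eta^{-m}.
\end{equation}

\subsection{Smoothness of $P_m$ on $\N\setminus\{\bo\}$}
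The square root is smooth on positive definite matrices. By non-degeneracy, $\cB$ is therefore smooth for $\tau\ne\bo$. It is homogeneous of degree $1$, so compactness of $S^{r-1}$ gives
\begin{equation}\label{elliptic}
c|\tau|I\le\cB\le C|\tau|I,\qquad c>0.
\end{equation}

\begin{pro}\label{p:smooth}
For $\lambda>0$ and $\phi\in\mathcal S(\N)$,
\begin{equation}\label{hom}
\langle\sP_m,\phi\circ\delta_\lambda\rangle=\langle\sP_m,\phi\rangle.
\end{equation}
Away from $\bo$, the distribution $\sP_m$ is a $C^\infty$ function extending \eqref{Pker}, again denoted by $P_m$. For every $0<\eta<1$ we have $[P_m]\le C_\eta\eta^{-m}$.
\end{pro}
\begin{proof}
Fix $\eta$. The constants below may depend on $\eta$ but not on $m$. By \eqref{gauss} and \eqref{cauchy}, the Euclidean Fourier transform of $\sP_m$ is the bounded function
\[
\sigma_m=\frac1{2\pi i}\oint_{|z|=\eta}(1+a(z))^n\,e^{-a(z)q}\,\frac{dz}{z^{m+1}}.
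\]
Since $q\circ\delta_\lambda=q$, we have $\sigma_m\circ\delta_\lambda=\sigma_m$. This proves \eqref{hom}.

Let $(\xi,\tau)$ range over a compact subset of $\R^{2n+r}\setminus\{\bo\}$, with $\tau\ne\bo$. Then $|\xi|^2+|\tau|$ is bounded above and away from zero. The homogeneity of $(\cB)^{-1}$ and \eqref{elliptic} give
\[
|\partial^\alpha q|\le C_\alpha|\tau|^{-1-|\alpha|},\qquad
q\ge c\frac{|\xi|^2}{|\tau|}\ge\frac{c'}{|\tau|}-c,
\]
with $c,c'>0$. By the chain rule,
\begin{equation}\label{flat}
|\partial^\alpha\sigma_m(\xi,\tau)|\le C_\alpha\eta^{-m}|\tau|^{-2|\alpha|}e^{-c''/|\tau|},\qquad c''>0.
\end{equation}
So every derivative of $\sigma_m$ tends to zero faster than any power of $|\tau|$. Extended by zero on $\tau=\bo$, the function $\sigma_m$ is therefore $C^\infty$ on $\R^{2n+r}\setminus\{\bo\}$.

Choose $0\le\psi\in C_c^\infty(\R^{2n+r}\setminus\{\bo\})$ with $\sum_{j\in\mathbb Z}\psi\circ\delta_{2^{-j}}=1$ away from $\bo$. Let $f_m$ be the inverse Fourier transform of $\psi\sigma_m$. By \eqref{flat}, the functions $\eta^mf_m$ form a bounded set in $\mathcal S(\R^{2n+r})$. The series $\sigma_m=\sum_j(\psi\sigma_m)\circ\delta_{2^{-j}}$ converges boundedly, so
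\[
\sP_m=\sum_{j\in\mathbb Z}2^{jQ}f_m\circ\delta_{2^j}\qquad\text{in }\mathcal S'.
\]
Apply $\partial_\by^\alpha\partial_\bt^\beta$ term by term and put $d=Q+|\alpha|+2|\beta|$. The resulting series is dominated by
\[
C_{\alpha,\beta}\,\eta^{-m}\sum_{j\in\mathbb Z}\frac{2^{jd}}{(1+2^j\|\bg\|)^{d+1}}\le C'_{\alpha,\beta}\,\eta^{-m}\|\bg\|^{-d},
\]
and it converges locally uniformly for $\bg\ne\bo$. This proves the smoothness and the bound.

Finally, \eqref{cauchy} and \eqref{elliptic} give $|Q_m(\by,\tau)|\le C\eta^{-m}|\tau|^ne^{-c|\tau||\by|^2}$. By Fubini's theorem, $\sP_m$ agrees with the continuous function \eqref{Pker} on $\{\by\ne\bo\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kernel}]
Smoothness and homogeneity follow from Proposition \ref{p:smooth}. The rest is a standard argument (cf.\ \cite[Proposition 6.13]{FS}), which we include. Take $\zeta\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $\chi(\bg)=\zeta(\|\bg\|)$. By \eqref{hom},
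\[
0=\langle\sP_m,\chi-\chi\circ\delta_2\rangle
=\int_0^\infty\frac{\zeta(\lambda)-\zeta(2\lambda)}\lambda\,d\lambda\int_\Sigma P_m\,d\omega
=\log2\int_\Sigma P_m\,d\omega.
\]
We may therefore subtract $\phi(\bo)$ from $\phi$ on $\{\|\bg\|\le1\}$ in the definition of $p.v.P_m$. Since $|\phi(\bg)-\phi(\bo)|\le C\|\nabla\phi\|_\infty\|\bg\|$ there, $p.v.P_m$ is a tempered distribution. A change of variables shows that it too satisfies \eqref{hom}. The difference $\sP_m-p.v.P_m$ is supported at $\bo$, so it is a finite combination of derivatives of $\delta_{\bo}$. By \eqref{hom}, no derivative of positive order occurs.
\end{proof}

\begin{rem}
The explicit formula of \cite[Proposition 1.1]{KCW} is not needed here, but it also follows from \eqref{cauchy}. Let $\by\ne\bo$ and $w=\langle\cB\by,\by\rangle-i\bt\cdot\tau$. Integrating in $|\tau|$ shows that $P_m(\by,\bt)$ is the coefficient of $z^m$ in
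\[
\frac{2^{n-r}(n+r-1)!}{\pi^{n+r}}\,(1-z)^r\int_{S^{r-1}}\frac{(\det\cB)^{\frac12}}{(w+z\overline w)^{n+r}}\,d\tau.
\]
The binomial series then gives that formula.
\end{rem}

\section{The decomposition into spectral projections}\label{s:dec}

\begin{proof}[Proof of Theorem \ref{t:proj}]
By \eqref{L2bound}, Proposition \ref{p:smooth} and Lemma \ref{l:CZ} with $a=1$, the operator $\PP_m$ is a Calder\'on-Zygmund operator and
\begin{equation}\label{Lpbound}
\|\PP_m\|_{p\to p}\le C_{p,\eta}\,\eta^{-m},\qquad1<p<\infty,\quad0<\eta<1.
\end{equation}
It is self-adjoint because $Q_m$ is real and even in $\by$.

Let $0\le R<1$. By \eqref{L2bound} with $\eta>R$, the series \eqref{gen} converges in $\|\cdot\|_*$ at $z=R$. Hence, on $L^2(\N)$,
\begin{equation}\label{AR}
\Ab_R=(1+a)^nT_{G_a},\qquad a=a(R)\in(0,1].
\end{equation}
Let also $0\le S<1$, $b=a(S)$ and $\gamma=ab/(a+b)$. Completing the square, with $\tau$ suppressed, gives
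\[
G_a(\by-\bx)\,G_b(\bx)=G_{a+b}(\by)\,G_\gamma\Big(\bx-\frac b{a+b}\by\Big).
\]
We have $\langle\by,B^\tau\by\rangle=0$. Since $B^\tau$ commutes with $\cB$, we also have $q(2(B^\tau)^t\by,\tau)=\langle\cB\by,\by\rangle$. So \eqref{gauss} yields
\begin{equation}\label{product}
G_a*_\tau G_b=G_{a+b}\,e^{-\gamma\langle\cB\by,\by\rangle}=(1+ab)^{-n}G_{a'},\qquad a'=\frac{a+b}{1+ab}.
\end{equation}
Here $a'=a(RS)$ and $1+a'=(1+a)(1+b)/(1+ab)$. By Lemma \ref{l:L2} and \eqref{AR}, it follows that $\Ab_S\Ab_R=\Ab_{RS}$. Both sides are norm convergent power series in $S$ and $R$. Comparing the coefficients of $S^mR^l$ gives $\PP_m\PP_l=\delta_m^l\PP_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:abel}]
Absolute convergence follows from \eqref{Lpbound} with $\eta>R$. The sums in $L^p$ and in $L^2$ agree on $L^p\cap L^2$.

We next prove \eqref{key} for $\phi\in\mathcal S(\N)$. Let $a=a(R)$. Since $Q_0=2^nG_1$ and $1+a=2/(1+R)$,
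\[
(1+a)^nG_a(\by,\tau)=(1+R)^{-n}a^{-n}Q_0(\by/\sqrt a,\tau).
\]
By \eqref{AR}, $\Ab_R$ is thus convolution with the distribution $f\mapsto(1+R)^{-n}\langle\sP_0,f\circ D_a\rangle$. The map $D_a$ is a group isomorphism from $\N_a$ onto $\N$, because $B(\sqrt a\,\bx,\sqrt a\,\by)=aB(\bx,\by)$. Letting $\sP_0$ act in the variable $\bh$, we get
\[
(1+R)^n\Ab_R\phi(D_a\bg)=\big\langle\sP_0,\phi\big(D_a\bg\cdot(D_a\bh)^{-1}\big)\big\rangle
=\big\langle\sP_0,(\phi\circ D_a)(\bg\cdot_a\bh^{-1})\big\rangle,
\]
which is \eqref{key}.

Composition with $D_a$ multiplies the $L^p$ norm of every function by the same constant. By \eqref{key}, the operator $f\mapsto f\star_a\sP_0$ therefore has norm $(1+R)^n\|\Ab_R\|_{p\to p}$ on $L^p$. For $p=2$ this is at most $(1+R)^n(1+a)^n\|G_a\|_*=2^n$. Lemma \ref{l:CZ} now gives
\begin{equation}\label{uniform}
\sup_{0\le R<1}\|\Ab_R\|_{p\to p}\le C_p\big(2^n+[P_0]\big),\qquad1<p<\infty.
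\end{equation}

It remains to identify the limit. Let $\phi\in\mathcal S(\N)$. By \eqref{fibre} and \eqref{AR},
\[
\widetilde{\Ab_R\phi}(\cdot,\tau)=(1+a)^n\int_{\R^{2n}}G_1(\bx,\tau)\,U^\tau_{\sqrt a\,\bx}\big[\widetilde\phi(\cdot,\tau)\big]\,d\bx.
\]
Here $G_1(\cdot,\tau)$ is a probability density, and $a\to0$ as $R\to1^-$. So for each $\tau\ne\bo$ the right side tends to $\widetilde\phi(\cdot,\tau)$ in $L^2(\R^{2n})$, and its norm is at most $2^n\|\widetilde\phi(\cdot,\tau)\|_2$. Dominated convergence and Plancherel's theorem give $\Ab_R\phi\to\phi$ in $L^2(\N)$.

If $p\ne2$, choose $p_1\in(1,\infty)$ and $\theta\in(0,1)$ with $1/p=\theta/2+(1-\theta)/p_1$. By H\"older's inequality and \eqref{uniform} for $p_1$,
\[
\|\Ab_R\phi-\phi\|_p\le\|\Ab_R\phi-\phi\|_2^\theta\,\|\Ab_R\phi-\phi\|_{p_1}^{1-\theta}\longrightarrow0.
\]
Since $\mathcal S(\N)$ is dense in $L^p(\N)$, the bound \eqref{uniform} extends the convergence to all $\phi\in L^p(\N)$.
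\end{proof}

\begin{proof}[Proof of Corollary \ref{c:L2}]
By Theorem \ref{t:proj}, $\sum_m\PP_m$ converges strongly to the orthogonal projection onto the closed span of the ranges of the $\PP_m$. For $\phi\in L^2(\N)$ this subspace contains every $\Ab_R\phi$. By Theorem \ref{t:abel} it contains $\phi$, so the projection is the identity.
\end{proof}

\begin{rem}
The proof of \eqref{uniform} avoids two steps in the arXiv version of \cite{KCW} which we could not justify as written. The proof of Lemma 5.2 there uses one-sided integrals of $\phi$ along curves against $du/u$, and these diverge at points where $\phi\ne0$. The proof of Proposition 5.3 there replaces $|\bt\cdot\tau|$ by $1$ in a denominator, for unit vectors $\bt$ and $\tau$, although $\bt\cdot\tau$ can vanish when $r\ge2$.
\end{rem}

\end{document}
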